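\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UH}{\mathbb U}
\newcommand{\trees}{\mathbb T}
\newcommand{\rT}{\mathrm T}
\newcommand{\rS}{\mathrm S}
\newcommand{\subT}{\mathcal T}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\BGW}{\mathbf{BGW}}
\newcommand{\ST}{\mathbf{ST}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\emptyset}{\varnothing}

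\title{Growing conditioned BGW trees\\ by splitting the root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fleurat proved that size-conditioned Bienaym\'e--Galton--Watson trees can be
grown one leaf at a time when the offspring distribution is log-concave. We give
a short and self-contained proof. The tree with $n$ vertices is obtained from a
single vertex by composing $n-1$ independent random maps, each of which splits
the root in two. These maps preserve inclusion, so the trees are nested by
construction, and no inequality between partition functions of trees or forests
of different sizes has to be checked. The same construction covers offspring
distributions that are log-concave along an arithmetic progression, as well as
forests. We also give a short derivation of Fleurat's application to
inhomogeneous random subtrees.
\end{abstract}

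\tableofcontents

\section{Introduction}

Luczak and Winkler \cite{LW04} discovered that a uniform rooted subtree with $n$
vertices of the infinite $d$-ary tree can be turned into one with $n+1$ vertices
by attaching a well-chosen random leaf. Janson \cite{Jan06} showed that
size-conditioned Bienaym\'e--Galton--Watson (BGW) trees do not always have this
property, and asked which ones do. Fleurat \cite{Fle24} proved that log-concavity
of the offspring distribution is sufficient.

The purpose of this paper is to give a simpler proof of Fleurat's theorem. It
consists of a classical lemma on two log-concave sequences, which we reprove, and
of one exact identity on trees.

\subsection{Context}

\paragraph{Plane trees and BGW measures}
Write $\N=\{1,2,\dots\}$, $\Z_+=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$. Let $\UH$
be the set of finite words over $\N$. Its root is the empty word $\emptyset$, and
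the children of $u$ are the words $ui$, $i\in\N$. A \emph{rooted subtree} is a
finite subset of $\UH$ that contains the root and the parent of each of its other
elements. Following \cite{Nev86}, a rooted subtree $T$ is a \emph{plane tree} if
the children in $T$ of each $u\in T$ are $u1,\dots,uk$ for some $k=k_u(T)\geq0$.
We write $\trees_n$ for the finite set of plane trees with $n$ vertices, and
$\bullet=\{\emptyset\}$ for the element of $\trees_1$.

For a probability distribution $\mu=(\mu_k)_{k\geq0}$, we let $\BGW^\mu_n$ be the
probability distribution on $\trees_n$ proportional to
$\prod_{u\in T}\mu_{k_u(T)}$, provided that these weights are not all zero.

\paragraph{Earlier couplings}
The theorem of \cite{LW04} corresponds to binomial offspring distributions, and
Lyons, Peled and Schramm \cite{LPS08} obtained the Poisson case as a limit. In
both cases the new leaf may be inserted anywhere among its siblings. Inclusion of
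plane trees, as in \cite{Fle24}, is more demanding: the new leaf has to be the
rightmost child of its parent. For large-scale and continuum aspects of such
growth procedures, see \cite{CCS24,CFT25}.

\paragraph{Fleurat's proof}
The only earlier proof of the log-concave case that we know of is the original
one. Like that of \cite{LW04}, it decides which subtree of the root receives the
new leaf, and then recurses. The subtree sizes form a random composition, and
growing it requires a chain of inequalities between ratios of partition
functions. These come from total positivity of order two for the partition
functions of forests. Unbounded offspring distributions are reached by truncation
and compactness, and the arithmetic case calls for a second and longer chain of
inequalities. The proof below uses none of these steps.

\subsection{Main results}

A non-negative sequence $x=(x_k)_{k\geq0}$ is \emph{log-concave} if its support
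is an interval of integers and $x_k^2\geq x_{k-1}x_{k+1}$ for all $k\geq1$. Given
the first condition, the second says that $x_{k+1}/x_k$ is non-increasing on the
support. The three theorems that follow are Theorems~1--3 of \cite{Fle24}. Our
contribution is their proof.

\begin{thm}\label{thm:main}
Let $\mu$ be a log-concave probability distribution on $\Z_+$ with $0<\mu_0<1$.
There is a Markov chain of plane trees $\rT_1\subset\rT_2\subset\cdots$ in which
$\rT_n$ has law $\BGW^\mu_n$ for every $n\geq1$.
\end{thm}

\paragraph{Arithmetic offspring distributions}
When all degrees are multiples of $d$, vertices are added $d$ at a time, and they
are then necessarily the $d$ rightmost children of one vertex.

\begin{thm}\label{thm:arith}
Let $d\geq1$, and let $\mu$ be a probability distribution on $d\Z_+$ such that
$0<\mu_0<1$ and $(\mu_{kd})_{k\geq0}$ is log-concave. There is a Markov chain of
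plane trees $\rT_1\subset\rT_{d+1}\subset\rT_{2d+1}\subset\cdots$ in which
$\rT_{nd+1}$ has law $\BGW^\mu_{nd+1}$ for every $n\geq0$.
\end{thm}

\paragraph{Random subtrees}
Let $\theta=(\theta_i)_{i\geq1}$ be non-negative with $0<\sum_i\theta_i<\infty$,
and write $\theta^A=\prod_{i\in A}\theta_i$ for finite $A\subset\N$. For a vertex
$v$ of a rooted subtree $\tau$, put $C_v(\tau)=\{i\in\N: vi\in\tau\}$. Let
$\ST^\theta_n$ be the probability distribution on rooted subtrees with $n$
vertices that is proportional to $\prod_{v\in\tau}\theta^{C_v(\tau)}$.

\begin{thm}\label{thm:subtrees}
For every such $\theta$, there is a Markov chain of rooted subtrees
$\subT_1\subset\subT_2\subset\cdots$ in which $\subT_n$ has law $\ST^\theta_n$
for every $n\geq1$.
\end{thm}

\begin{rem}\label{rem:markov}
In all three statements it suffices to find a nested sequence $(Y_n)$ with the
right marginals. Indeed, the Markov chain with the same initial state and with
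transition probabilities $\PP(Y_{n+1}=y'\mid Y_n=y)$ gives each pair of
consecutive terms the same law as in $(Y_n)$.
\end{rem}

\paragraph{The construction}
Given $R\subset\N$, let $\Phi_R$ be the operation that gives the root a new
leftmost child, and hands over to this child the subtrees of the root whose
positions belong to $R$ (Figure~\ref{fig:split}). Our coupling is
\begin{equation}\label{eq:coupling}
\rT_n=\Phi_{R_1}\circ\Phi_{R_2}\circ\dots\circ\Phi_{R_{n-1}}(\bullet),
\qquad n\geq1,
\end{equation}
for suitable independent random sets $R_1,R_2,\dots$. Each $\Phi_R$ preserves
inclusion, and increasing $n$ inserts a new map on the \emph{inside}. Hence the
trees are nested whatever the sets are. Log-concavity is only used to choose
sets that give the right laws.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,
  sub/.style={draw,rounded corners,inner sep=3pt},
  mov/.style={sub,fill=black!15},
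  vert/.style={circle,draw,inner sep=2pt}]
\node[vert,fill=black] (r) at (0,0) {};
\node[sub] (a1) at (-2,1.2) {$S_1$};
\node[mov] (a2) at (-1,1.2) {$S_2$};
\node[sub] (a3) at (0,1.2) {$S_3$};
\node[sub] (a4) at (1,1.2) {$S_4$};
\node[mov] (a5) at (2,1.2) {$S_5$};
\draw (r)--(a1) (r)--(a2) (r)--(a3) (r)--(a4) (r)--(a5);
\draw[->] (3.1,.8)--(4.7,.8) node[midway,above] {$\Phi_R$};
\node[vert,fill=black] (s) at (7.5,0) {};
\node[vert] (n) at (6,1.2) {};
\node[sub] (b1) at (7,1.2) {$S_1$};
\node[sub] (b3) at (8,1.2) {$S_3$};
\node[sub] (b4) at (9,1.2) {$S_4$};
\node[mov] (b2) at (5.5,2.3) {$S_2$};
\node[mov] (b5) at (6.5,2.3) {$S_5$};
\draw (s)--(n) (s)--(b1) (s)--(b3) (s)--(b4) (n)--(b2) (n)--(b5);
\end{tikzpicture}
\caption{Splitting the root when $R\cap[5]=\{2,5\}$. The new vertex is white.}
\label{fig:split}
\end{figure}

\paragraph{Origin of the ingredients}
Lemma~\ref{lem:key} is a coupling form of Efron's monotonicity theorem for two
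variables \cite{Efr65}, together with the stability of log-concavity under
convolution \cite{Hog74}. That the first fact yields the second is also known,
see \cite[Section~6]{SW14}. The unit-step coupling in its proof is the one of
\cite[Lemma~3.1]{LW04}, in the quantile form of \cite[Section~2.2]{Fle24}.
Shifted root weights, and the standard recursion that deletes the first root of a
forest, are used in \cite[Sections~2.3 and~3.4]{Fle24}. The idea of sampling in
advance where the $k$-th child of a vertex will be sent comes from
\cite[Section~5]{Fle24}, where it serves to deduce Theorem~\ref{thm:subtrees}
from Theorem~\ref{thm:main}. Vertex splitting appears in other models of tree
growth \cite{DDJS09}, and composing monotone random maps in backward order is
familiar from coupling from the past \cite{PW96}. What is new here, as far as we
know, is the representation \eqref{eq:coupling} and the identity behind it,
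Lemma~\ref{lem:identity}.

\subsection{Perspectives}

The construction allows the root to have its own offspring distribution. In
particular it grows forests with any given number of trees, see
Remark~\ref{rem:forests}. It does not settle whether log-concavity is necessary
in Theorem~\ref{thm:main}, which is Problem~1 of \cite{Fle24}.

\subsection{Organization of the paper}

Section~\ref{sec:splitting} constructs the random sets, and
Section~\ref{sec:trees} proves Theorem~\ref{thm:main}. These two sections are the
entire proof. Theorems~\ref{thm:arith} and~\ref{thm:subtrees} are proved in
Sections~\ref{sec:arith} and~\ref{sec:subtrees}.

\section{Growing a random pair with a given sum}\label{sec:splitting}

\subsection{Splitting sets}

\begin{defin}
Let $x,y$ be non-negative sequences indexed by $\Z_+$, and let $z=x*y$ be their
convolution. A \emph{splitting set} for $(x,y)$ is a random set $R\subset\N$ such
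that
\begin{equation}\label{eq:splitting}
z_{i+j}\;\PP\bigl(\#(R\cap[i+j])=i\bigr)=x_i\,y_j
\qquad\text{for all } i,j\geq0.
\end{equation}
\end{defin}

If $x$ and $y$ are the laws of independent variables $X$ and $Y$, this says that
$\#(R\cap[k])$ is distributed as $X$ given $X+Y=k$. There is no constraint when
$z_k=0$.

\subsection{Key lemma}

\begin{lemma}\label{lem:key}
If $x$ and $y$ are log-concave and $x_0y_0>0$, then $(x,y)$ has a splitting set
and $z=x*y$ is log-concave.
\end{lemma}

\begin{proof}
The supports of $x$ and $y$, and hence that of $z$, are initial segments of
$\Z_+$. Extend $x$ and $y$ by zero to negative indices. For $k\in\supp z$,
consider the probability distribution $p_k(i)=x_iy_{k-i}/z_k$ and its
distribution function $F_k(m)=\sum_{i\leq m}p_k(i)$.

Suppose that $z_{k+1}>0$. For $j'<j$ we have $y_jy_{j'+1}\geq y_{j'}y_{j+1}$:
either the right-hand side is zero, or $j'$ and $j$ lie in $\supp y$ and this is
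the monotonicity of the ratios. Taking $j=k-i$ and $j'=k-i'$ gives
\[
p_k(i)\,p_{k+1}(i')\geq p_k(i')\,p_{k+1}(i),\qquad i<i'.
\]
Summing over $i\leq m<i'$ gives
$F_k(m)(1-F_{k+1}(m))\geq(1-F_k(m))F_{k+1}(m)$, that is,
$F_k(m)\geq F_{k+1}(m)$. Exchanging $x$ and $y$ turns this inequality into
$1-F_k(k-m-1)\geq1-F_{k+1}(k-m)$. Both hold for every $m\in\Z$, so
\begin{equation}\label{eq:interlace}
F_{k+1}(m)\leq F_k(m)\leq F_{k+1}(m+1),\qquad m\in\Z.
\end{equation}

Let $U$ be uniform on $(0,1)$, and put $I_k=\min\{m:F_k(m)\geq U\}$ for
$k\in\supp z$. Then $I_k$ has law $p_k$, we have $I_0=0$, and
$I_k\leq I_{k+1}\leq I_k+1$ by \eqref{eq:interlace}. The set
$R=\{k\geq1: z_k>0,\ I_k>I_{k-1}\}$ thus satisfies $\#(R\cap[k])=I_k$ for all
$k\in\supp z$, so it is a splitting set.

Finally, let $J_k=k-I_k$. Dividing
$z_{k+1}=\sum_{i=0}^kx_{i+1}y_{k-i}+x_0y_{k+1}$ by $z_k$ gives
\[
\frac{z_{k+1}}{z_k}
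=\EE\left[\frac{x_{I_k+1}}{x_{I_k}}
+\one_{\{I_k=0\}}\,\frac{y_{J_k+1}}{y_{J_k}}\right],\qquad k\in\supp z.
\]
No term is lost here, since $x_i=0$ implies $x_{i+1}=0$ for $i\geq0$, and
likewise for $y$. As $I_k$ and $J_k$ are non-decreasing in $k$, the quantity in
brackets is non-increasing in $k$. Hence $z$ is log-concave.
\end{proof}

\section{Growing conditioned BGW trees I: the log-concave case}\label{sec:trees}

\subsection{Splitting the root}

Let $R\subset\N$ and $S\in\trees_n$. The tree $\Phi_R(S)\in\trees_{n+1}$ consists
of the root, the vertex $(1)$, and the non-root vertices of $S$ renamed as
follows, where $m\in\N$ and $u\in\UH$:
\[
(m)\,u\ \longmapsto\
\begin{cases}
(1,i)\,u&\text{if $m$ is the $i$-th smallest element of $R$},\\
(j+1)\,u&\text{if $m$ is the $j$-th smallest element of $\N\setminus R$}.
\end{cases}
\]
This is the operation of Figure~\ref{fig:split}. The renaming depends on $R$ but
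not on $S$, and therefore
\begin{equation}\label{eq:monotone}
S\subset S'\quad\Longrightarrow\quad\Phi_R(S)\subset\Phi_R(S').
\end{equation}

\subsection{Effect on the weights}

Fix an offspring distribution $\mu$. For a non-negative sequence
$a=(a_k)_{k\geq0}$ and a plane tree $T$, let
\[
a^+=(a_{k+1})_{k\geq0},\qquad
\omega_a(T)=a_{k_\emptyset(T)}\prod_{u\in T\setminus\{\emptyset\}}\mu_{k_u(T)}.
\]
Thus $\omega_a$ is the BGW weight, except that the root uses $a$ in place of
$\mu$.

\begin{lemma}\label{lem:identity}
Let $R$ be a splitting set for $(\mu,a^+)$, and let $c=\mu*a^+$. For all $n\geq1$
and $T\in\trees_{n+1}$,
\[
\sum_{S\in\trees_n}\omega_c(S)\,\PP\bigl(\Phi_R(S)=T\bigr)=\omega_a(T).
\]
\end{lemma}

\begin{proof}
Say that the vertex $(1)$ has $i$ children and $j$ siblings in $T$. Then
$\omega_a(T)=\mu_i\,a^+_j\,W$, where $W$ is the product of the $\mu_{k_u(T)}$
over the vertices $u$ other than $\emptyset$ and $(1)$.

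Fix a realization of $R$. If $\Phi_R(S)=T$, then the root of $S$ has $i+j$
children and $\#(R\cap[i+j])=i$. Conversely, if this last equality holds, then
$T$ has exactly one preimage $S$: the $i$ subtrees rooted at the children of
$(1)$ go, in order, to the positions in $R\cap[i+j]$, and the $j$ subtrees rooted
at its siblings go, in order, to the positions in $[i+j]\setminus R$. This
preimage depends on $R$, but its weight $\omega_c(S)=c_{i+j}W$ does not. Hence
\[
\sum_{S\in\trees_n}\omega_c(S)\,\one_{\{\Phi_R(S)=T\}}
=c_{i+j}\,W\,\one_{\{\#(R\cap[i+j])=i\}}.
\]
By \eqref{eq:splitting}, the right-hand side has expectation $\mu_i\,a_j^+\,W$.
\end{proof}

We now iterate this identity. Starting from a non-negative sequence $a^{(1)}$,
define
\begin{equation}\label{eq:recursion}
a^{(m+1)}=\mu*(a^{(m)})^+,\qquad m\geq1.
\end{equation}

\begin{prop}\label{prop:iterate}
Suppose that $(\mu,(a^{(m)})^+)$ has a splitting set $R_m$ for every $m\geq1$.
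Take these sets independent, and define $\rT_n$ by \eqref{eq:coupling}. Then
$\rT_1\subset\rT_2\subset\cdots$, and the law of $\rT_n$ is proportional to
$\omega_{a^{(1)}}$ on $\trees_n$ whenever this weight is not identically zero on
$\trees_n$.
\end{prop}

\begin{proof}
Apply $\Phi_{R_1}\circ\dots\circ\Phi_{R_{n-1}}$ to both sides of
$\bullet\subset\Phi_{R_n}(\bullet)$. By \eqref{eq:monotone}, this gives
$\rT_n\subset\rT_{n+1}$.

Now fix $n$. Put $\rS_n=\bullet$ and $\rS_m=\Phi_{R_m}(\rS_{m+1})$ for
$1\leq m<n$, so that $\rS_1=\rT_n$. We claim that for $1\leq m\leq n$,
\[
a^{(n)}_0\;\PP(\rS_m=T)=\omega_{a^{(m)}}(T),\qquad T\in\trees_{n-m+1}.
\]
For $m=n$ both sides equal $a^{(n)}_0$. Since $R_m$ is independent of
$\rS_{m+1}$, Lemma~\ref{lem:identity} takes the claim from $m+1$ to $m$. The case
$m=1$ is the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $a^{(1)}=\mu$. This sequence is log-concave, and its first two terms are
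positive because $0<\mu_0<1$. Suppose that $a=a^{(m)}$ has these two properties.
Then $a^+$ is log-concave with $a^+_0>0$. By Lemma~\ref{lem:key}, the pair
$(\mu,a^+)$ has a splitting set and $a^{(m+1)}=\mu*a^+$ is log-concave. The first
two terms of $a^{(m+1)}$ are at least $\mu_0a_1$ and $\mu_1a_1$, so they are
positive. By induction, Proposition~\ref{prop:iterate} applies. It gives nested
trees with laws $\BGW^\mu_n$, and Remark~\ref{rem:markov} gives the Markov
chain.\qed

\begin{rem}[An example]
Let $\mu_k=2^{-k-1}$, for which $\BGW^\mu_n$ is uniform. Then $\#(R_1\cap[k])$ is
uniform on $\{0,\dots,k\}$, and $a^{(2)}_k$ is proportional to $(k+1)2^{-k}$,
which gives $\PP(1\in R_2)=2/5$. So $\Phi_{R_2}\circ\Phi_{R_3}(\bullet)$ has root
degree one with probability $2/5$, and root degree two with probability $3/5$.
Applying $\Phi_{R_1}$ gives two equally likely trees in the first case and three
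in the second. Each of the five elements of $\trees_4$ has probability $1/5$, as
it should.
\end{rem}

\section{Growing conditioned BGW trees II: arithmetic supports}\label{sec:arith}

Proposition~\ref{prop:iterate} makes no assumption on the support of $\mu$, so we
only have to supply splitting sets.

\subsection{Splitting in blocks}

Fix $d\geq1$. Let $x$ be a non-negative, non-zero sequence and let
$s=\min\supp x$. We call $x$ \emph{$d$-log-concave} if it is supported in
$s+d\Z_+$ and the sequence $\hat x=(x_{s+kd})_{k\geq0}$ is log-concave.

\begin{lemma}\label{lem:blocks}
If $x$ and $y$ are $d$-log-concave, then $(x,y)$ has a splitting set and $z=x*y$
is $d$-log-concave.
\end{lemma}

\begin{proof}
Let $s=\min\supp x$ and $t=\min\supp y$. Then $z$ is supported in $s+t+d\Z_+$,
and $\hat z=\hat x*\hat y$ is log-concave by Lemma~\ref{lem:key}. The same lemma
gives a splitting set $\hat R$ for $(\hat x,\hat y)$. Cut the integers larger
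than $s+t$ into consecutive blocks $B_1,B_2,\dots$ of length $d$, and put
$R=[s]\cup\bigcup_{m\in\hat R}B_m$. Then
\[
\#\bigl(R\cap[s+t+kd]\bigr)=s+d\cdot\#\bigl(\hat R\cap[k]\bigr),\qquad k\geq0.
\]
This proves \eqref{eq:splitting} when $i\in s+d\Z_+$ and $j\in t+d\Z_+$. In all
other cases both sides of \eqref{eq:splitting} vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arith}}

The assumptions give $\mu_0\mu_d>0$. Trees whose vertices have $0$ or $d$
children therefore have positive weight, and $\BGW^\mu_{nd+1}$ is well defined
for all $n\geq0$.

The sequence $a^{(1)}=\mu$ is $d$-log-concave and not concentrated at $0$.
Suppose that $a=a^{(m)}$ has these two properties. Then $a^+$ is $d$-log-concave:
the shift leaves $\hat a$ unchanged if $a_0=0$, and deletes its first term if
$a_0>0$. By Lemma~\ref{lem:blocks}, the pair $(\mu,a^+)$ has a splitting set and
$a^{(m+1)}$ is $d$-log-concave. It is not concentrated at $0$, since $\mu_d>0$.
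By induction, Proposition~\ref{prop:iterate} applies. We keep the trees
$(\rT_{nd+1})_{n\geq0}$ and conclude by Remark~\ref{rem:markov}.\qed

\begin{rem}[Forests]\label{rem:forests}
The induction may start from any $d$-log-concave sequence $a^{(1)}$ that is not
concentrated at $0$. Take the point mass at $k\geq1$ and delete the root. This
gives an increasing coupling, over $n\geq0$, of the forests of $k$ independent
$\mu$-BGW trees conditioned to have $k+nd$ vertices in total.
\end{rem}

\section{Application to inhomogeneous random subtrees}\label{sec:subtrees}

As in \cite[Section~5]{Fle24}, we embed growing plane trees into $\UH$ by means
of a growing random subset at each vertex. The embedding is the same as there,
but we compute the law of its image directly. For $k\geq0$, let
$e_k=\sum_{\#A=k}\theta^A$, so that $\sum_ke_k=\prod_i(1+\theta_i)$ is finite.

\subsection{Growing the sets of children}

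The next lemma is known. See \cite[Section~5]{Fle24} for a proof and references,
and \cite{GMS08} for the connection with Efron's theorem. We derive it from
Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:subsets}
The sequence $e$ is log-concave. Moreover, there are distinct random positive
integers $X(k)$, indexed by $K=\{k\geq1:e_k>0\}$, such that for every $k\in K$
and every $k$-element set $A\subset\N$,
\[
\PP\bigl(\{X(1),\dots,X(k)\}=A\bigr)=\theta^A/e_k.
\]
\end{lemma}

\begin{proof}
Define $e^{(i)}$ like $e$, using only the subsets of $\{i,i+1,\dots\}$. Then
$e^{(i)}_0=1$ and the support of $e^{(i)}$ is an interval. It is a pointwise
limit of finite convolutions of the sequences $b^{(\ell)}=(1,\theta_\ell,0,\dots)$,
so it is log-concave by Lemma~\ref{lem:key}. Note that $e^{(1)}=e$ and
$e^{(i)}=b^{(i)}*e^{(i+1)}$. Take independent splitting sets $Q_i$ for the pairs
$(b^{(i)},e^{(i+1)})$.

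We label the elements of $K$ in rounds $i=1,2,\dots$. In round $i$, list the
unlabelled elements in increasing order, and give the label $i$ to those whose
rank lies in $Q_i$. Fix $k\in K$, and let $r_i$ be the number of elements of
$[k]$ that are unlabelled before round $i$. Their ranks are $1,\dots,r_i$. By
\eqref{eq:splitting} and induction on $i$, almost surely $e^{(i)}_{r_i}>0$, and
given the past, round $i$ labels exactly $\varepsilon$ of them with probability
$b^{(i)}_\varepsilon\,e^{(i+1)}_{r_i-\varepsilon}/e^{(i)}_{r_i}$. The product of
these probabilities telescopes, so the set of labels received by $[k]$ is a given
$k$-element set $A$ with probability $\theta^A/e_k$. These probabilities add up
to one. Hence almost surely all elements of $K$ receive distinct labels, and we
let $X(k)$ be the label of $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subtrees}}

Apply Theorem~\ref{thm:main} to the probability distribution proportional to $e$.
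We obtain nested plane trees with
$\PP(\rT_n=T)=Z_n^{-1}\prod_{u\in T}e_{k_u(T)}$ for $T\in\trees_n$, where $Z_n$
is a constant. Independently, let $(X_u)_{u\in\UH}$ be independent copies of the
sequence $X$ of Lemma~\ref{lem:subsets}. Define an injection $g$ from the words
over $K$ into $\UH$ by
\[
g(\emptyset)=\emptyset,\qquad g(uk)=g(u)\,X_u(k).
\]
The sets $\subT_n=g(\rT_n)$ are rooted subtrees with $n$ vertices, and they are
nested because $g$ does not depend on $n$.

Let $\tau$ be a rooted subtree with $n$ vertices, and put $k_v=\#C_v(\tau)$. If
some $e_{k_v}$ is zero, then both $\PP(\subT_n=\tau)$ and the weight of $\tau$
vanish. Otherwise, choose an ordering $o_v$ of each set $C_v(\tau)$. Replacing
each letter by its rank in the relevant ordering defines a bijection
$v\mapsto u(v)$ from $\tau$ onto a plane tree $T_o$, which preserves numbers of
children. The event $\{\subT_n=\tau\}$ is the disjoint union, over all families
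$o=(o_v)_{v\in\tau}$, of the events
\[
\{\rT_n=T_o\}\cap\bigcap_{v\in\tau}
\bigl\{(X_{u(v)}(1),\dots,X_{u(v)}(k_v))=o_v\bigr\}.
\]
By independence and Lemma~\ref{lem:subsets},
\[
\PP(\subT_n=\tau)
=\frac1{Z_n}\prod_{v\in\tau}
\Bigl(e_{k_v}\sum_{o_v}\PP\bigl((X(1),\dots,X(k_v))=o_v\bigr)\Bigr)
=\frac1{Z_n}\prod_{v\in\tau}\theta^{C_v(\tau)}.
\]
Thus $\subT_n$ has law $\ST^\theta_n$, and Remark~\ref{rem:markov} completes the
proof.\qed

\end{document}
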